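\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\hyprank}{\operatorname{rank}_h}
\newcommand{\corank}{\operatorname{corank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\hyp}{\operatorname{H}}
\newcommand{\di}{\partial_{\infty}}
\newcommand{\ov}{\overline}

\begin{document}

\title{A short proof that subexponential corank\\ bounds hyperbolic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
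\maketitle

\begin{abstract}
Buyalo and Schroeder proved the inequality $\hyprank X\le\corank X$
between the hyperbolic rank and the subexponential corank of a metric
space $X$ which is quasi-isometric to a QPC-space. We give a short,
self-contained proof. It measures a fiber by the sum of the diameters of
the sets needed to cover it at infinity, and its only geometric input is
one isosceles comparison triangle. A small addition shows that the
inequality holds for every metric space $X$, and with arbitrary geodesic
hyperbolic spaces in place of $\CAT(-1)$ spaces.
\end{abstract}

\section{Introduction}

The {\it hyperbolic rank} of a metric space $X$ is
$$\hyprank X=\sup_Y\dim\di Y,$$
where $Y$ runs through the complete, locally compact $\CAT(-1)$ spaces
which admit a quasi-isometric map into $X$. The notion goes back to Gromov
\cite[6.$\mathrm{B}_2$]{Gr1}, who allowed $Y$ to be any geodesic
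hyperbolic space. He conjectured that it is additive on products of
Hadamard manifolds of pinched negative curvature, and that it equals
$\dim X-\rank X$ for a symmetric space $X$ of noncompact type. The lower
bounds were obtained in \cite{BF,FS,Le}.

For the upper bounds, Buyalo and Schroeder \cite{BS1} introduced the
{\it subexponential corank}, $\corank X$. Informally, it is the least
dimension of a space onto which $X$ maps continuously with fibers of
subexponential growth; such maps are called {\it subexponential
partitions} (see sect.~\ref{Sect:corank}). They call $Z$ a
{\it QPC-space} if every quasi-isometric map from a metric space into $Z$
lies at finite distance from a continuous map. The purpose of this note is
to give a simpler proof of their main result.

\begin{Thm}[{\cite[Theorem~1.1]{BS1}}]\label{Thm:main}
If a metric space $X$ is quasi-isometric to a QPC-space, then
$$\hyprank X\le\corank X.$$
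Thus a $\CAT(-1)$ Hadamard space $Y$ with $\dim\di Y>\corank X$ has no
quasi-isometric map into $X$. If $X$ itself is QPC, then each of its
subexponential partitions has rank at least $\hyprank X$.
\end{Thm}

Our proof extends with little effort to a more general statement, which
is not used for Theorem~\ref{Thm:main}.

\begin{Thm}\label{Thm:general}
Let $X$ be any metric space, and let $Y$ be a geodesic Gromov hyperbolic
space which admits a quasi-isometric map into $X$. Then
$$\dim\di Y\le\corank X.$$
If $X$ is QPC, then each of its subexponential partitions has rank at
least $\dim\di Y$.
\end{Thm}

\begin{Rem}
The passage to complete, locally compact, geodesic hyperbolic spaces $Y$
is already announced in \cite[Remark~1.3]{BS1}. We have not seen the
removal of the hypothesis on $X$ elsewhere.
\end{Rem}

The subject is treated again in the book \cite[Chapter~14]{BS2}, which we
have not been able to consult; the comparisons below refer to the arXiv
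version of \cite{BS1}. Hume, Mackay and Tessera \cite{HMT} bound both
$\hyprank X$ and $\corank X$ from above by a third invariant, when $X$ is
quasi-isometric to a graph of bounded degree. This does not compare the
two with each other.

We keep the plan of \cite{BS1}, which is to restrict the partition to a
large sphere, pull back a covering of small multiplicity, and cut its
members into small pieces. The topological step, Lemma~\ref{Lem:length},
is classical in nature. It combines the familiar trick of merging
intersecting sets with the argument showing that a map of a compactum
with zero-dimensional fibers cannot lower dimension \cite{HW}. For Urysohn
widths that argument appears in \cite[Corollary~$\mathrm{H}_1'$]{Gr2} and
\cite[Theorem~2.1]{BB}. We prove what we need.

The simplification comes from the way fibers are measured. Send each ray
of $Y$ to its point at time $R$, and then to the target space. A ball of
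fixed radius in the target pulls back to a set of diameter $O(e^{-R})$ in
$\di Y$, and fewer than $e^{R/2}$ such sets cover a fiber. Hence the
{\it sum} of their diameters tends to zero. Working with this sum has
three effects.

\begin{itemize}
\item The balls are counted in the target, where the hypothesis is given.
No partition is transferred to $Y$, so Lemmas~2.3, 2.4 and 2.5 of
\cite{BS1}, the monotonicity of the corank and the Morse lemma all drop
out.

\item The sum does not grow when two intersecting sets are merged. So a
covering with the fewest members is automatically disjoint. This replaces
the rearrangement of coverings by connected components.

\item Curvature is applied only to pairs of points at bounded distance.
One comparison triangle then replaces the angle metric at infinity, the
length metric of spheres and the lower bound for lengths of curves on a
sphere.
\end{itemize}

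\section{Subexponential corank}\label{Sect:corank}

This section contains only definitions and standard conventions. They are
those of \cite{BS1}.

\subsection{Preliminaries}

Open and closed balls are denoted by $B_R(z)$ and $\ov B_R(z)$. A map $f$
between metric spaces is {\it $(a,b)$-quasi-isometric}, where $a\ge1$ and
$b\ge0$, if
$$\tfrac1a\dist(y,y')-b\le\dist(f(y),f(y'))\le a\dist(y,y')+b$$
for all $y,y'$. It is a {\it quasi-isometry} if, in addition, all points
of the target are within bounded distance of its image.

Let $Z_\de$ be a maximal $\de$-separated subset of a metric space $Z$, and
let $\si\ge\de$. The balls $B_\si(z)$, $z\in Z_\de$, cover $Z$. The number
of those $z\in Z_\de$ for which $B_\si(z)$ meets a set $E\subset Z$ is
denoted by $\size_{Z_\de,\si}(E)$.

For a compact space $K$, the inequality $\dim K\le n$ means that every
open covering is refined by a finite closed covering of multiplicity at
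most $n+1$. When $K$ is metric, it suffices by the Lebesgue number lemma
to find finite closed coverings of multiplicity at most $n+1$ by sets of
arbitrarily small diameter. The dimension of a general space is the
supremum of the dimensions of its compact subsets.

The boundary $\di Y$ of a complete $\CAT(-1)$ space $Y$ with base point
$y_0$ is the set of unit speed geodesic rays $\xi:[0,\infty)\to Y$ with
$\xi(0)=y_0$. It carries the topology of uniform convergence on bounded
intervals \cite[II.8]{BH}.

\subsection{Subexponential partitions}

A {\it partition} $(Z,g,T)$ of a metric space $Z$ is a continuous map
$g:Z\to T$ into a Hausdorff space. Its {\it rank} is the supremum of
$\dim g(K)$ over all compact $K\subset Z$. Fix $z_0\in Z$. The partition
is {\it subexponential} if, for all sufficiently large $\de$, all $Z_\de$,
all sufficiently large $\si\ge\de$ and all $\theta>0$, there is $r_0$ such
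that
\begin{equation}\label{eq:subexp}
\size_{Z_\de,\si}\bigl(g^{-1}(t)\cap\ov B_r(z_0)\bigr)<e^{\theta r}
\qquad\text{for all } r\ge r_0,\ t\in T.
\end{equation}
Finally,
$$\corank X=\sup_Z\,\inf\rank(Z,g,T).$$
Here $Z$ ranges over the metric spaces quasi-isometric to $X$, and the
infimum is over the subexponential partitions of $Z$.

\begin{Rem}
The Hausdorff property of $T$ is tacit in \cite{BS1}, where uniqueness of
limits in $T$ is used. Some separation is indispensable. Otherwise the
identity map from $\hyp^2$ to the same set with the indiscrete topology
would be a subexponential partition of rank $0$.
\end{Rem}

\section{Hyperbolic rank and fibers at infinity}\label{Sect:proof}

Theorem~\ref{Thm:main} is an immediate consequence of the following
statement.

\begin{Prop}\label{Prop:main}
Let $Y$ be a complete $\CAT(-1)$ space and $f:Y\to Z$ a continuous
quasi-isometric map. Then $\dim\di Y\le\rank(Z,g,T)$ for every
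subexponential partition $(Z,g,T)$.
\end{Prop}

Indeed, let $Z$ be a QPC-space quasi-isometric to $X$. A quasi-isometric
map $Y\to X$ yields one into $Z$, and a bounded perturbation makes it
continuous while keeping it quasi-isometric. Therefore
$\dim\di Y\le\inf\rank(Z,g,T)\le\corank X$. The choice $Z=X$ gives the
last assertion of the theorem.

To prove the proposition, we first get small coverings from small fibers,
then put a metric on $\di Y$, and finally count.

\begin{Lem}\label{Lem:length}
Let $h:M\to T$ be a continuous map from a compact metric space to a
Hausdorff space, with $\dim h(M)\le n$. Suppose that each fiber of $h$ is
covered by finitely many open sets whose diameters have sum $<\ep$. Then
$M$ has a finite closed covering of multiplicity at most $n+1$ by sets of
diameter $<\ep$.
\end{Lem}

\begin{proof}
For $t\in h(M)$, let $\cU_t$ be such a covering of $h^{-1}(t)$ with the
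fewest members. Its members are disjoint: two that meet could be replaced
by their union, whose diameter is at most the sum of theirs.

The set $O_t=T\setminus h(M\setminus\bigcup\cU_t)$ is an open neighborhood
of $t$, and $\cU_t$ covers $h^{-1}(O_t)$. Cover $h(M)$ with multiplicity
at most $n+1$ by finitely many closed sets $C_i\subset O_{t_i}$. For each
$i$, the sets
$$h^{-1}(C_i)\cap U,\qquad U\in\cU_{t_i},$$
split $h^{-1}(C_i)$ into disjoint relatively open, hence closed, pieces of
diameter $<\ep$. All these pieces together form the required covering.
\end{proof}

We metrize uniform convergence on bounded intervals, and thus $\di Y$, in
the usual way:
$$\rho(\xi,\eta)=\sup_{r\ge0}\,e^{-r}\min\{1,\dist(\xi(r),\eta(r))\}.$$

\begin{Lem}\label{Lem:metric}
If $R>0$ and $D=\dist(\xi(R),\eta(R))$, then
$\rho(\xi,\eta)\le e^{D/2-R}$.
\end{Lem}

\begin{proof}
The terms of the supremum with $r\ge R$ are at most $e^{-R}$. Let $r\le R$,
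and let $2\alpha$ be the apex angle of the triangle in $\hyp^2$ with sides
$R,R,D$. The two points on its legs at distance $r$ from the apex are at a
distance $D_r$ from each other, where $\sinh(D_r/2)=\sin\alpha\,\sinh r$
and $D_R=D$. The $\CAT(-1)$ inequality gives
$$\dist(\xi(r),\eta(r))\le D_r\le2\sinh\frac{D_r}2
 =2\sinh\frac D2\cdot\frac{\sinh r}{\sinh R}\le e^{D/2}e^{r-R}.$$
So these terms are at most $e^{D/2-R}$ as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:main}]
Let $f$ be $(a,b)$-quasi-isometric, let $M\subset\di Y$ be compact, and
define continuous maps $p_R:M\to Z$ by $p_R(\xi)=f(\xi(R))$. Fix $Z_\de$
and $\si$ for which \eqref{eq:subexp} holds. There are constants $A$, $C$
such that, for all large $R$ and all $z\in Z$,
\begin{equation}\label{eq:two}
p_R(M)\subset\ov B_{AR}(z_0),\qquad
\diam p_R^{-1}(B_\si(z))\le Ce^{-R}.
\end{equation}
The first property holds with $A=2a$. The second follows from
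Lemma~\ref{Lem:metric}, since $p_R(\xi),p_R(\eta)\in B_\si(z)$ implies
$\dist(\xi(R),\eta(R))\le a(2\si+b)$.

Apply \eqref{eq:subexp} with $r=AR$ and $\theta=1/(2A)$. For large $R$,
every fiber of $h=g\circ p_R$ is then covered by fewer than $e^{R/2}$ of
the open sets $p_R^{-1}(B_\si(z))$. Their diameters have sum at most
$Ce^{-R/2}$, which tends to $0$. Moreover
$\dim h(M)\le\rank(Z,g,T)$, because $p_R(M)$ is compact. By
Lemma~\ref{Lem:length}, $\dim M\le\rank(Z,g,T)$.
\end{proof}

This completes the proof of Theorem~\ref{Thm:main}.

\section{Arbitrary targets and hyperbolic sources}

In this section we prove Theorem~\ref{Thm:general}. The last paragraph of
the preceding proof uses nothing about the maps $p_R$ except their
continuity and \eqref{eq:two}. So it suffices to construct such maps into
one space $Z$ quasi-isometric to $X$. We take for $Z$ a neighborhood of
$X$ in its Kuratowski embedding, and obtain continuity from McShane's
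formula \cite{Mc}.

Write $(u|v)=\frac12\bigl(\dist(y_0,u)+\dist(y_0,v)-\dist(u,v)\bigr)$ for
the Gromov product in $Y$. We use two standard facts
\cite[III.H.3.17, III.H.3.21]{BH}. First, the product extends to
$Y\cup\di Y$, and for some $\kappa\ge0$ the extension satisfies
\begin{equation}\label{eq:hyp}
(u|w)\ge\min\{(u|v),(v|w)\}-\kappa\qquad\text{for all } u,v,w.
\end{equation}
Second, after multiplying the metric of $Y$ by a small constant, which
does not affect the theorem, the topology of $\di Y$ is given by a metric
$\rho$ with
$$c\,e^{-(\xi|\eta)}\le\rho(\xi,\eta)\le e^{-(\xi|\eta)}$$
for some $c>0$.

Let $f:Y\to X$ be $(a,b)$-quasi-isometric and let $M\subset\di Y$ be
compact. For $\xi\in M$ and $R>0$ choose $y\in Y$ with $(y|\xi)\ge R$.
Then $\dist(y_0,y)\ge R$. Let $\xi_R$ be the point at distance $R$ from
$y_0$ on a geodesic from $y_0$ to $y$. Since $(\xi_R|y)=R$, we have
$(\xi_R|\xi)\ge R-\kappa$. For $\xi,\eta\in M$ put
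$D=\dist(\xi_R,\eta_R)$, so that $(\xi_R|\eta_R)=R-D/2$. Applying
\eqref{eq:hyp} to the chains $\xi,\xi_R,\eta_R,\eta$ and
$\xi_R,\xi,\eta,\eta_R$ gives
$$(\xi|\eta)\ge R-D/2-3\kappa,\qquad
  R-D/2\ge\min\{R,(\xi|\eta)\}-3\kappa.$$
The first inequality is a substitute for Lemma~\ref{Lem:metric}:
\begin{equation}\label{eq:visual}
\rho(\xi,\eta)\le e^{3\kappa}e^{D/2-R}.
\end{equation}
The second shows that $D\le6\kappa$ if $\rho(\xi,\eta)\le ce^{-R}$. As
$D\le2R$ in all cases, we obtain
\begin{equation}\label{eq:almost}
\dist(f(\xi_R),f(\eta_R))\le L_R\,\rho(\xi,\eta)+\beta,
\end{equation}
where $L_R=2aRe^R/c$, and $\beta=6a\kappa+b$ does not depend on $R$.

Let $Z$ be the set of functions $X\to\R$ which are uniformly within
$\beta$ of $\dist(x,\cdot)$ for some $x\in X$, with the supremum metric.
The map $x\mapsto\dist(x,\cdot)$ is an isometric embedding and a
quasi-isometry; we use it to regard $X$ as a subset of $Z$. Put
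$$p_R(\xi)(x)=\inf_{\eta\in M}
  \bigl\{L_R\,\rho(\xi,\eta)+\dist(f(\eta_R),x)\bigr\},\qquad x\in X.$$
The choice $\eta=\xi$ shows that this is at most $\dist(f(\xi_R),x)$. By
\eqref{eq:almost} it is at least $\dist(f(\xi_R),x)-\beta$. Thus
$p_R(\xi)$ is a point of $Z$ within $\beta$ of $f(\xi_R)$. The map
$p_R:M\to Z$ is $L_R$-Lipschitz, since each $p_R(\cdot)(x)$ is an infimum
of $L_R$-Lipschitz functions.

The first part of \eqref{eq:two} again holds with $A=2a$. If
$p_R(\xi),p_R(\eta)\in B_\si(z)$, then $D\le a(2\si+2\beta+b)$, so
\eqref{eq:visual} gives the second part, for every $\si$ and with $C$
independent of $R$ and $z$. Hence every subexponential partition of $Z$
has rank at least $\dim M$, and $\dim M\le\corank X$.

If $X$ is QPC, there is a continuous quasi-isometric map $\varphi:Z\to X$.
The maps $\varphi\circ p_R:M\to X$ are continuous and satisfy
\eqref{eq:two} with other constants. So every subexponential partition of
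$X$ also has rank at least $\dim M$. Taking the supremum over $M$ proves
Theorem~\ref{Thm:general}.\qed

\end{document}
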